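\documentclass[11pt]{amsart}
\usepackage[totalwidth=440pt, totalheight=640pt]{geometry}
\usepackage{amsmath, amssymb, amsthm, amsfonts, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\oQQ}{\overline{\QQ}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
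\newcommand{\hg}{\mathfrak{hg}}
\newcommand{\td}{\operatorname{tran.deg}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tlog}{\widetilde{\log}}
\newcommand{\Galmot}{{\mathcal{G}}{\mathrm{al}}_{\mathrm{mot}}}

\begin{document}

\title[The semi-abelian Schanuel conjecture]
{The semi-abelian Schanuel conjecture for very general abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the elliptic analogue of Schanuel's conjecture, for any number of
arbitrary points, on all complex elliptic curves with at most countably many
exceptions. The same holds for the abelian analogue on simple abelian varieties
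with almost simple Hodge group. For every extension of a non-exceptional variety
by a torus, we deduce the semi-abelian analogue from the classical conjecture of
Schanuel, whose proof has recently been announced. Behind these results is a
descent theorem for all 1-motives: there is a countable field $\cC$ such that the
Generalized Period conjecture for 1-motives over an algebraically closed field
$K\subset\CC$ follows from the same conjecture over $K\cap\cC$. As an application
we answer Waldschmidt's question on iterated exponentials and iterated logarithms,
unconditionally, for all but countably many elliptic curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed subfield of $\CC$ and let $M=[u:\ZZ^n\to G]$ be
a 1-motive over $K$. Here $G$ is the extension of an abelian variety $A$ by
$\GG_m^s$ given by a point $Q\in A^*(K)^s$, and $u$ is given by a point
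$R\in G(K)^n$ lying above $P\in A(K)^n$. We write $\Omega_M$ for the period matrix
of $M$, and we call
\[
\delta_K(M)=\td_\QQ K(\Omega_M)-\dim\Galmot(M)
\]
the \emph{defect} of $M$. Bertolin, Philippon, Saha and Saha
\cite[Conjecture 4.5]{BPSS} single out the following case of Andr\'e's Generalized
Period conjecture \cite[\S 23.4]{A04}.

\begin{conjecture}[Semi-abelian Schanuel conjecture]\label{SA}
Every 1-motive $M$ over $K$ satisfies $\delta_K(M)\geq0$.
\end{conjecture}

The motives with $A=0$ give Schanuel's conjecture \cite{B02}. Those with $s=0$
give its elliptic and abelian analogues \cite{B02,PSS}, and $K=\oQQ$ gives
Grothendieck's conjecture for 1-motives. When $A\ne0$ one has
\begin{equation}\label{eq:dim}
\dim\Galmot(M)=\dim\Galmot(A)+2\dim B+\dim Z(1),
\end{equation}
where $B$ is the smallest abelian subvariety of $A^n\times A^{*s}$ containing a
non-zero multiple of $(P,Q)$, and $Z(1)$ is a subtorus of $\GG_m^{ns}$. The three
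terms are the dimensions of the pieces of weight $0$, $-1$ and $-2$ of
$\Lie\Galmot(M)$ \cite[Lemma 3.5]{BPSS}. For the elliptic conjecture, the one
established case recorded in \cite{BPSS} is Chudnovsky's theorem \cite{Ch}, where
the curve has complex multiplication and $n=0$.

Our aim is to prove Conjecture \ref{SA} for \emph{all} extensions $G$ and
\emph{all} points $R$, under a condition on $A$ alone. In Section \ref{closed} we
construct a countable algebraically closed field $\cC\subset\CC$. We denote by
$\hg(A)$ the Lie algebra of the Hodge group of $A$.

\begin{definition}\label{def:vg}
A complex abelian variety $A\neq0$ is \emph{very general} if, for each simple
factor $A_i$ of $A$, the $\QQ$-Lie algebra $\hg(A_i)$ is simple and $A_i$ has no
model over $\cC$.
\end{definition}

Only countably many abelian varieties have a model over $\cC$. So, with countably
many exceptions, the following are very general: elliptic curves, simple abelian
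surfaces (see \cite{MZ}), and abelian varieties with Hodge group
$\mathrm{Sp}_{2g}$. Products of very general varieties are very general. Our main
theorem is:

\begin{theorem}\label{MainThm}
Let $M=[u:\ZZ^n\to G]$ be a 1-motive over $K$ whose abelian part $A$ is very
general. There are an integer $0\le t\le ns$ and multiplicatively independent
$y_1,\dots,y_t\in K^\times$ such that
\[
\delta_K(M)\geq
\td_\QQ\QQ(2\pi\mathrm i,\log y_1,\dots,\log y_t,y_1,\dots,y_t)-t .
\]
If $B=A^n\times A^{*s}$, then $t=0$. Consequently:
\begin{enumerate}[\rm(1)]
\item Conjecture \ref{SA} holds for $M$ if $s=0$, if $n=s=1$, or if
$B=A^n\times A^{*s}$;
\item if Schanuel's conjecture is true, then $\delta_K(M)\geq1$ in all cases.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ell}
Let $\Lambda=\ZZ\omega_1+\ZZ\omega_2$ be a lattice whose $j$-invariant is not in the
countable field $\cC$. If $p_1,\dots,p_n\in\CC$ are $\QQ$-linearly independent modulo
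$\QQ\Lambda$, then
\[
\td_\QQ\QQ\big(g_2,g_3,\omega_1,\omega_2,\eta_1,\eta_2,\
p_i,\wp(p_i),\zeta(p_i):1\le i\le n\big)\geq 2n+5 .
\]
\end{corollary}

The elliptic Schanuel conjecture \cite[Conjecture 4.2]{BPSS} asks for $2n+4$. For
the same lattices, part (2) and the equivalences proved in \cite{BW,B25} reduce the
semi-elliptic conjectures of these two papers to Schanuel's conjecture.

Theorem \ref{MainThm} is obtained by making explicit a descent which needs no
assumption on $A$.

\begin{theorem}\label{thm:descent}
For every 1-motive $M$ over $K$ there is a 1-motive $M_0$ over $K\cap\cC$ with
$\delta_K(M)\geq\delta_{K\cap\cC}(M_0)$, and even
$\delta_K(M)\geq\delta_{K\cap\cC}(M_0)+1$ if $K\not\subset\cC$. In particular, if
$K\cap\cC=\oQQ$, then Conjecture \ref{SA} over $K$ follows from Grothendieck's
conjecture for 1-motives.
\end{theorem}

We also treat the question of Waldschmidt studied in \cite{C,PSS,BPSS}. For a
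semi-abelian variety $G$ over an algebraically closed field $K_0\subset\CC$,
put $\cE_0=\cL_0=K_0$ and
\[
\cE_{m+1}=\overline{\cE_m\big(\exp_Gr:r\in\Lie G(\cE_m)\big)},\qquad
\cL_{m+1}=\overline{\cL_m\big(\tlog_GR:R\in G(\cL_m)\big)} .
\]
Here $\tlog_G$ is the generalized logarithm of \cite[\S 2]{BPSS}, formed by the
integrals of the three kinds and taken with all its determinations. Let
$\cE=\bigcup\cE_m$ and $\cL=\bigcup\cL_m$. For $K_0=\oQQ$, the independence of $\cE$
and $\cL$ is deduced in \cite{BPSS} from a relative form of Conjecture \ref{SA}. We
obtain both statements over the \emph{generic fields} of Definition
\ref{def:generic}, for instance over $\overline{\QQ(a)}$ for any $a\notin\cC$.

\begin{theorem}\label{thm:towers}
Let $K_0$ be a generic field. Let $G$ be an extension of $A\ne0$ by $\GG_m^s$ over
$K_0$, such that no simple factor of $A$ has a model over $\oQQ$.
\begin{enumerate}[\rm(1)]
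\item Suppose $s=0$. Then for all $R\in G(\CC)^n$, with associated 1-motive $M$,
\begin{equation}\label{eq:rel}
\td_{K_0(\Omega_G)}K_0\big(\Omega_G,R,\tlog_{G^n}R\big)\geq
\dim\Galmot(M)-\dim\Galmot(G).
\end{equation}
\item Suppose that $\hg(A_i)$ is simple for each simple factor $A_i$ of $A$. If
$s>0$, assume Schanuel's conjecture. Then \eqref{eq:rel} holds, and $\cE$ and $\cL$
are algebraically independent over $K_0$.
\end{enumerate}
\end{theorem}

The idea of passing from Ax's theorem \cite{Ax} to numbers by means of a countable
closed subfield is not new. It appears in the work of Kirby \cite{K}, and Bays,
Kirby and Wilkie \cite{BKW} use it to prove a Schanuel property for all but
countably many power functions. Versions for the modular function are in
\cite{E,AEK}. For a fixed algebraic group this method gives no information on the
points inside the countable field. Our contribution is to determine the part of a
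1-motive which escapes the method, to descend it to $K\cap\cC$, and to show that it
is toric when the abelian variety itself is very general. The functional input is
the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT}, together with Andr\'e's
normality theorem \cite{A92}.

In December 2026 OpenAI announced a proof of Schanuel's conjecture \cite{O1}, and a
theorem on periods \cite{O2} which is used in \cite{X} to compute the transcendence
degree of period fields over $\oQQ$. We know these two preprints only through the
accounts \cite{F,X}. In particular we cannot say how far \cite{O2} reaches over
transcendental base fields. Our proofs use neither of them. Granting \cite{O1},
the hypothesis of Schanuel's conjecture can be dropped from Theorems \ref{MainThm}
and \ref{thm:towers}.

We do not prove Conjecture \ref{SA} in full. Every abelian variety over $\oQQ$ is
among our exceptions, so the Relative Semi-abelian conjecture of \cite{BPSS} is not
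settled here over its original base field.

\medskip

Section \ref{motives} contains two rationality lemmas. In Section \ref{closed} we
construct $\cC$ and bound transcendence degrees over it by means of monodromy.
Theorems \ref{MainThm} and \ref{thm:descent} are proved in Section \ref{proofMain},
and Theorem \ref{thm:towers} in Section \ref{application}.

\section{1-motives and fields of definition}\label{motives}

\begin{notation}
Fields of definition are algebraically closed subfields of $\CC$, unless stated
otherwise, and 1-motives are taken up to isogeny. We write $\T(M)$ for the rational
Hodge realization of $M$, and $\langle M\rangle$ for the tannakian category of mixed
Hodge structures which it generates. This is the category of rational
representations of the Mumford--Tate group $\MT(M)$, a connected $\QQ$-group. For a
point $R$ of a semi-abelian variety $G$, we let $M_R=[\ZZ\to G]$ be the 1-motive
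given by $1\mapsto R$. Homology has rational coefficients.
\end{notation}

By \cite[\S 10.1]{D74}, the functor $\T$ is fully faithful on complex 1-motives and
its image is stable under subquotients. Hence the Hodge substructures of $\HH_1(G)$
are the $\HH_1(J)$ for the semi-abelian subvarieties $J\subset G$, and the group of
extensions of $\QQ(0)$ by $\HH_1(G)$ is $G(\CC)\otimes\QQ$. If $G$ is defined over
$K$, so is every such $J$.

\subsection{Period torsors}
Hodge classes on 1-motives are absolute Hodge \cite{D82,Bry}. More precisely,
$\Galmot(M)=\MT(M)$ over any algebraically closed $K\subset\CC$
\cite[Theorem 1.2.1]{A21}. So each $N\in\langle M\rangle$ is the Hodge realization
of a motive in the tannakian category generated by the 1-motives over $K$, unique
up to isomorphism. We use this in the following form.

\begin{theorem}[Deligne, Brylinski, Andr\'e]\label{thm:AH}
Let $M$ be a 1-motive over $K$ and let $N\in\langle M\rangle$.
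\begin{enumerate}[\rm(a)]
\item $N$ has a de Rham realization over $K$, independent of $M$ and compatible
with extensions of $K$. The period matrix $\Omega_N$ is a complex point of a
$K$-torsor $\cP(N)$ under $\MT(N)$, and there is an equivariant $K$-morphism
$\cP(M)\to\cP(N)$ sending $\Omega_M$ to $\Omega_N$.
\item For a complex 1-motive $M'$, each of the conditions $N\in\langle M'\rangle$
and $\T(M')\in\langle M\rangle$ is preserved when $M'$ is replaced by a conjugate
under $\Aut(\CC/K)$.
\end{enumerate}
\end{theorem}

We put $\delta_K(N)=\td_\QQ K(\Omega_N)-\dim\MT(N)$. Part (a) gives
\begin{equation}\label{eq:upper}
K(\Omega_N)\subset K(\Omega_M),\qquad
\td_{K(\Omega_N)}K(\Omega_M)\le\dim\MT(M)-\dim\MT(N).
\end{equation}
In particular $\delta_K(N)\geq\delta_K(M)$.

\subsection{Two rationality lemmas}
An element of $\CC\setminus K$ has uncountably many conjugates under $\Aut(\CC/K)$.
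So a complex point or subvariety of a $K$-variety which has only countably many
conjugates is defined over $K$.

\begin{lemma}\label{lem:descent}
Let $M_1$ and $M_2$ be 1-motives over $K_1$ and $K_2$, and let $N$ be a mixed Hodge
structure lying in both $\langle M_1\rangle$ and $\langle M_2\rangle$. Then
$N\in\langle M_0\rangle$ for some 1-motive $M_0$ over $K_1\cap K_2$.
\end{lemma}

\begin{proof}
Choose a 1-motive $\cM$ over a smooth irreducible $\oQQ$-variety $S$ having $M_1$
as a complex fibre. The set
\[
\Sigma=\{x\in S(\CC):N\in\langle\cM_x\rangle\}
\]
is non-empty. By Theorem \ref{thm:AH}(b) it is stable under $\Aut(\CC/K_1)$ and
under $\Aut(\CC/K_2)$.

We claim that $\Sigma$ is a countable union of closed subvarieties. Let
$x\in\Sigma$. There is a variation $V$, built from $\T(\cM)$ by sums, tensor
products and duals, such that a substructure of $V_x$ maps onto $N$. Let
$\Gamma\subset V_x\oplus N$ be the graph of this map, and regard $N$ as a constant
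variation. A rational subspace of a mixed Hodge structure is a substructure exactly
when its top exterior power is spanned by a Hodge class. By the algebraicity of
Hodge loci \cite{BPS}, the points where some parallel transport of $\Gamma$ is a
substructure form a countable union of closed subvarieties. This union contains
$x$. It lies in $\Sigma$, because a transport of $\Gamma$ is still the graph of a
surjection onto $N$. Up to transport there are countably many pairs $(V,\Gamma)$,
which proves the claim.

Since $\CC$ is uncountable, an irreducible subvariety contained in $\Sigma$ lies in
one member of the union. Hence $\Sigma$ contains only countably many maximal
irreducible subvarieties, and both groups permute them. Each of them is therefore
defined over $K_1$ and over $K_2$, so over $K_1\cap K_2$. It has a point $x$
rational over this field, and we take $M_0=\cM_x$.
\end{proof}

\begin{lemma}\label{lem:kernel}
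Let $M$ be a 1-motive and $G'$ a semi-abelian variety over $K$, with
$\HH_1(G')\in\langle M\rangle$. For each $R\in G'(\CC)$ there is a semi-abelian
subvariety $J\subset G'$ such that
\[
\dim\MT(M\oplus M_R)-\dim\MT(M)=\dim\HH_1(J),
\]
the image $\bar R$ of $R$ in $G'/J$ is $K$-rational, and
$\T(M_{\bar R})\in\langle M\rangle$.
\end{lemma}

\begin{proof}
The kernel of $\MT(M\oplus M_R)\to\MT(M)$ acts trivially on $\HH_1(G')$ and on
$\T(M_R)/\HH_1(G')=\QQ(0)$. So it is a vector subgroup of
$\Hom(\QQ(0),\HH_1(G'))=\HH_1(G')$. Being normal, it is a Hodge substructure
$\HH_1(J)$. It acts trivially on $\T(M_R)/\HH_1(J)=\T(M_{\bar R})$, which thus lies
in $\langle M\rangle$. By Theorem \ref{thm:AH}(b), the same is true for every
conjugate of $\bar R$ over $K$. There are countably many extensions of $\QQ(0)$ by
$\HH_1(G'/J)$ among the rational representations of $\MT(M)$, and each determines
a point of $G'/J$ up to torsion. So $\bar R$ has countably many conjugates.
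\end{proof}

\section{Closed fields and monodromy}\label{closed}

\subsection{The field $\cC$}
A \emph{framed family} over a field $k$ is a 1-motive $\cM$, with constant lattice
and split torus, over a smooth irreducible affine $k$-variety $S$, together with a
basis of the bundle $\T_\dR(\cM)$ and a flat rational basis of $\T(\cM)$ on the
universal cover $\widetilde S$ of $S(\CC)$. The period matrix in these bases
defines a holomorphic map
\[
\Phi:\widetilde S\longrightarrow S(\CC)\times\GL_m(\CC),\qquad
\tilde x\longmapsto\big(x,\Omega(\tilde x)\big),
\]
where $m$ is the rank of $\T(\cM)$.

\begin{definition}\label{def:closed}
An algebraically closed field $k\subset\CC$ is \emph{closed} if, for every framed
family over $k$ and every closed $k$-subvariety $W\subset S\times\GL_m$, the map
$\Phi$ sends the isolated points of $\Phi^{-1}(W)$ to $k$-rational points.
\end{definition}

An intersection of closed fields is closed, so each subfield $k$ of $\CC$ lies in a
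smallest closed field $\cl(k)$. If $k$ is countable, so is $\cl(k)$. Indeed, over a
countable field there are countably many framed families and subvarieties, and each
$\Phi^{-1}(W)$ has countably many isolated points. Adjoin the coordinates of their
images, take the algebraic closure, and repeat. The union of the resulting sequence
of countable fields is closed. We put
\[
\cC=\cl(\QQ).
\]
Taking $S$ to be a point, we see that \emph{the periods of any 1-motive over $\cC$
lie in $\cC$.}

\begin{definition}\label{def:generic}
A sequence $a_1,\dots,a_e\in\CC$ is \emph{generic} if
$a_i\notin\cl(\cC(a_1,\dots,a_{i-1}))$ for all $i$. The field
$\overline{\QQ(a_1,\dots,a_e)}$ is then called a \emph{generic field}.
\end{definition}

Thus each $a_i$ only has to avoid a countable set determined by its predecessors.
A generic sequence is algebraically independent over $\cC$, so a generic field
meets $\cC$ in $\oQQ$.

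\begin{lemma}\label{lem:dense}
Consider a framed family over a closed field $k$ and a point
$\tilde x\in\widetilde S$. Let $W$ be the $k$-Zariski closure of $\Phi(\tilde x)$,
and let $U$ be an irreducible component of $\Phi^{-1}(W)$ containing $\tilde x$.
Then $\Phi(U)$ is Zariski dense in $W_\CC$.
\end{lemma}

\begin{proof}
Let $d=\dim U$. Near a point of $U$ where $\Phi^{-1}(W)$ is smooth, $d$ of the
affine coordinates of $S$, say $f_1,\dots,f_d$, form a chart of $U$. A point of this
chart where the $f_j$ take values $c_j\in\QQ(\mathrm i)$ is isolated in
$\Phi^{-1}(W\cap\{f_1=c_1,\dots,f_d=c_d\})$, so its image is $k$-rational. These
points are dense in $U$. Hence the Zariski closure of $\Phi(U)$ is defined over
$k$. It contains $\Phi(\tilde x)$ and lies in $W_\CC$, so it equals $W_\CC$.
\end{proof}

\subsection{The monodromy group of a 1-motive}
For a framed family, let $H$ be the identity component of the Zariski closure of
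the monodromy group of $\T(\cM)$. The variation $\T(\cM)$ is admissible \cite{A92}
and its Gauss--Manin connection has regular singularities, so the following results
apply to it.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[\rm(a)]
\item {\rm(\cite[Theorem 1]{A92})} At a Hodge generic point $x$, the group $H$ is a
normal subgroup of $\MT(\cM_x)$ contained in its derived group.
\item {\rm(\cite{SZ}, \cite{A92})} An admissible variation of mixed Hodge structure
with trivial monodromy is constant.
\item {\rm(\cite[Theorem 1.1]{BT})} The Zariski closure of $\Phi(\widetilde S)$ has
dimension $\dim S+\dim H$. If $W$ is an irreducible subvariety of this closure, and
$U$ is a component of $\Phi^{-1}(W)$ with Zariski dense image in $S$, then
$\dim W\geq\dim U+\dim H$.
\end{enumerate}
\end{theorem}

Let $M$ be a 1-motive over $K$. Choose a finitely generated subfield $K_1\subset K$
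over which $M$ and a basis of $\T_\dR(M)$ are defined, and over which the lattice
and the torus split. Spreading out, we get a framed family $\cM$ over $\cC$ whose
base $S$ has function field $\cC K_1$, and a point $x\in S(\CC)$, generic over
$\cC$, with $\cM_x=M$. We write $H(M)\subset\GL(\T(M))$ for its group $H$. A
dominant morphism of smooth varieties induces a map of fundamental groups with
image of finite index, so $H(M)$ does not depend on the choices.

\begin{lemma}\label{lem:normal}
The group $H(M)$ is normal in $\MT(M)$ and contained in its derived group. If it
acts trivially on $N\in\langle M\rangle$, then $N\in\langle M'\rangle$ for a
1-motive $M'$ over $\cC$. If moreover $N$ is a subquotient of $\T(M)$, it is a
subquotient of $\T(M')$.
\end{lemma}

\begin{proof}
Since $\cC$ is countable, some point of $S(\CC)$ is both Hodge generic and generic
over $\cC$. It is conjugate to $x$ over $\cC$. Conjugation preserves the dimension
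of the Mumford--Tate group, Hodge classes being absolute. So $x$ is Hodge generic
and Theorem \ref{thm:known}(a) applies.

Pass to a finite \'etale cover of $S$ on which the monodromy lies in $H(M)$. As $x$
is Hodge generic, a subquotient $N$ of a tensor construction on $\T(M)$ extends to a
subquotient variation of the same construction on $\T(\cM)$. If $H(M)$ acts
trivially on $N$, this variation is constant by Theorem \ref{thm:known}(b). We take
for $M'$ the fibre of $\cM$ at any point of $S(\cC)$.
\end{proof}

\begin{proposition}\label{prop:overC}
Let $M$ be a 1-motive over $K$ and let $a_1,\dots,a_e\in K$ be a generic sequence.
Then
\[
\dim H(M)+e\ \le\ \td_\cC\cC K(\Omega_M)\ \le\ \dim H(M)+\td_\cC\cC K .
\]
\end{proposition}

\begin{proof}
We may assume that the $a_i$ lie in $K_1$ and are the values at $x$ of regular
functions $\alpha_i$ on $S$. Choose $\tilde x$ above $x$. For $0\le i\le e$ let
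$\cC_i=\cl(\cC(a_1,\dots,a_i))$, and let $W_i$ be the $\cC_i$-Zariski closure of
$\Phi(\tilde x)$. Since $W_e\subset\dots\subset W_0$, we can choose irreducible
components $U_i$ of $\Phi^{-1}(W_i)$ with
\[
\tilde x\in U_e\subset\dots\subset U_0 .
\]
The function $\alpha_i$ is constant on $W_i$ because $a_i\in\cC_i$. It is not
constant on $W_{i-1}$ because $a_i\notin\cC_{i-1}$. By Lemma \ref{lem:dense} it is
constant on $U_i$ but not on $U_{i-1}$. Hence $\dim U_{i-1}>\dim U_i$, and
$\dim U_0\geq e$.

By Lemma \ref{lem:dense} again, $\Phi(U_0)$ is Zariski dense in $W_0$. So $W_0$ lies
in the Zariski closure of $\Phi(\widetilde S)$, and the image of $U_0$ in $S$ is
Zariski dense since $W_0$ dominates $S$. Theorem \ref{thm:known}(c) gives
$\dim W_0\geq e+\dim H(M)$. As $\dim W_0=\td_\cC\cC K_1(\Omega_M)$, the lower bound
follows.

The points of $\Phi(\widetilde S)$ above $S(\cC)$ are $\cC$-rational and dense. So
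the Zariski closure of $\Phi(\widetilde S)$ is defined over $\cC$, and
$\td_{\cC K_1}\cC K_1(\Omega_M)\le\dim H(M)$. This gives the upper bound.
\end{proof}

\section{Proof of the main theorem}\label{proofMain}

\subsection{The constant part}
We call $N\in\langle M\rangle$ a \emph{constant part} of $M$ if $H(M)$ is the
identity component of the kernel of $\MT(M)\to\MT(N)$. Constant parts exist by Lemma
\ref{lem:normal}: take a faithful representation of $\MT(M)/H(M)$.

\begin{proposition}\label{prop:const}
Let $M$ be a 1-motive over $K$, let $N$ be a constant part of $M$, and put
$K'=K\cap\cC$. There is a 1-motive $M_0$ over $K'$ with $N\in\langle M_0\rangle$. If
$K$ contains a generic sequence of length $e$, then
\[
\delta_K(M)\geq\delta_{K'}(N)+e .
\]
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas \ref{lem:normal} and \ref{lem:descent}. Let
$F=K'(\Omega_N)$. By Theorem \ref{thm:AH}(a) we have
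$F\subset K'(\Omega_{M_0})\subset\cC$ and $F\subset K(\Omega_N)\subset K(\Omega_M)$.
Therefore
\[
\td_\QQ K(\Omega_M)=\td_\QQ F+\td_FK(\Omega_M)\geq\td_\QQ F+\td_\cC\cC K(\Omega_M).
\]
By Proposition \ref{prop:overC} the last term is at least
$\dim H(M)+e=\dim\MT(M)-\dim\MT(N)+e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
By \eqref{eq:upper} we have $\delta_{K'}(N)\geq\delta_{K'}(M_0)$. Apply Proposition
\ref{prop:const} with $e=0$, or with $e=1$ if $K\not\subset\cC$.
\end{proof}

\subsection{Very general abelian parts}
Suppose $A\neq0$, and put $\fg=\Lie\MT(M)$ and $\fh=\Lie H(M)$. A Levi subgroup of
$\MT(M)$ over $\QQ$ maps isomorphically onto $\MT(A)$. Its weight cocharacter gives
gradings
\[
\T(M)=V_0\oplus V_{-1}\oplus V_{-2},\qquad \fg=\fg_0\oplus\fg_{-1}\oplus\fg_{-2},
\]
with $V_0\cong\QQ^n$, $V_{-1}\cong\HH_1(A)$, $V_{-2}=\QQ(1)^s$ and
\[
\fg_0=\QQ\oplus\hg(A),\qquad
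\fg_{-1}\subset\Hom(V_0,V_{-1})\oplus\Hom(V_{-1},V_{-2}),\qquad
\fg_{-2}\subset\QQ(1)^{ns}.
\]
The line $\QQ\subset\fg_0$ is spanned by the weight element. The ideal $\fh$ is
graded. Its component $\fh_0$ is an ideal of $[\fg_0,\fg_0]\subset\hg(A)$, so it is
semisimple and acts trivially on $V_0$ and $V_{-2}$.

\begin{lemma}\label{lem:lie}
If no simple factor of $A$ has a model over $\cC$, then $\fg_{-1}\subset\fh$. If $A$
is very general, then also $\fh_0=\hg(A)$.
\end{lemma}

\begin{proof}
Let $A_i$ be a simple factor. Since $H(M)$ is normal, its invariants in
$\HH_1(A_i)$ form a Hodge substructure. If this substructure were non-zero it would
be all of $\HH_1(A_i)$, and Lemma \ref{lem:normal} would give a model of $A_i$ over
$\cC$. So $\fh_0$ has no invariants in $V_{-1}$, and hence none in $\fg_{-1}$. By
semisimplicity, $\fg_{-1}=[\fh_0,\fg_{-1}]\subset\fh$.

Now let $A$ be very general. The reductive algebra $\hg(A)$ embeds in
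$\prod_i\hg(A_i)$ and maps onto each factor. The image of $\fh_0$ in $\hg(A_i)$ is a
non-zero ideal, so it is the whole of $\hg(A_i)$. An ideal of $\hg(A)$ complementary
to $\fh_0$ commutes with $\fh_0$. Its image in each $\hg(A_i)$ is then central,
hence zero. So this ideal is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Put $t=\dim\fg_{-2}/\fh_{-2}\le ns$. If $B=A^n\times A^{*s}$, then $\fg_{-1}$, of
dimension $2\dim B$, is all of $\Hom(V_0,V_{-1})\oplus\Hom(V_{-1},V_{-2})$. Its
brackets span $\Hom(V_0,V_{-2})$ and lie in $\fh$, so $t=0$.

By Lemma \ref{lem:lie}, the Lie algebra $\fg/\fh$ is the sum of the weight line and
of $\fg_{-2}/\fh_{-2}$. Through the adjoint action it is an object of
$\langle M\rangle$, namely an extension of $\QQ(0)$ by $\QQ(1)^t$. Hence
$\fg/\fh\cong\T(M_y)$ for a point $y=(y_1,\dots,y_t)\in\GG_m^t(\CC)$. Put
\[
N=\fg/\fh\oplus\QQ(1).
\]
The group $H(M)$ acts trivially on $N$. The algebra $\fg/\fh$ acts faithfully: the
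weight element acts non-trivially on $\QQ(1)$, and no non-zero element of weight
$-2$ commutes with it. So $N$ is a constant part of $M$ and $\dim\MT(N)=t+1$. In
particular the $y_j$ are multiplicatively independent.

Let $M_0$ be given by Proposition \ref{prop:const}. Lemma \ref{lem:kernel}, applied
to $M_0$ and $y$, has $J=0$ and shows that the $y_j$ lie in $K'$. Thus
$K'(\Omega_N)=K'(2\pi\mathrm i,\log y_1,\dots,\log y_t)$. If $K$ contains a generic
sequence of length $e$, we obtain
\begin{equation}\label{eq:main}
\delta_K(M)\geq e+
\td_\QQ\QQ(2\pi\mathrm i,\log y_1,\dots,\log y_t,y_1,\dots,y_t)-(t+1).
\end{equation}
Since $A$ has no model over $\cC$, we have $K\not\subset\cC$ and may take $e=1$. This
is the stated inequality.

In the cases listed in (1) we have $t\le1$, and the transcendence of $\pi$ gives
$\delta_K(M)\geq1-t\geq0$. For (2), the $t+1$ numbers
$2\pi\mathrm i,\log y_1,\dots,\log y_t$ are $\QQ$-linearly independent. So Schanuel's
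conjecture bounds the transcendence degree in \eqref{eq:main} below by $t+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
The curve $E=\CC/\Lambda$ has transcendental $j$-invariant, so
$\hg(E)=\mathfrak{sl}_2$ and $E$ is very general. Let $K$ be the algebraic closure
of $\QQ(g_2,g_3,\wp(p_1),\dots,\wp(p_n))$, and let $M=[\ZZ^n\to E]$ be given by the
$p_i$. Then $K(\Omega_M)$ is algebraic over the field in the statement, and
$\dim\MT(M)=2n+4$ by \eqref{eq:dim}. As $t=0$, Theorem \ref{MainThm} gives
$\delta_K(M)\geq1$.
\end{proof}

\begin{remark}
By \eqref{eq:upper}, the bound $2n+5$ is attained when $g_2$, $g_3$ and the
$\wp(p_i)$ are algebraic over $\QQ(j)$. Moreover, Proposition \ref{prop:overC} and
Lemma \ref{lem:lie} only use that $\cC$ is closed and countable. Given \emph{any}
countable field $k$, we may therefore replace $\cC$ by $\cl(k)$. For all but
countably many $j$, the field of Corollary \ref{cor:ell} then has transcendence
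degree at least $2n+4$ even over $k$.
\end{remark}

\section{Application}\label{application}

We prove Theorem \ref{thm:towers}. Let $e=\td_\QQ K_0$. Since $K_0\cap\cC=\oQQ$, a
simple factor of $A$ with a model over $\cC$ would, once polarized, have an
algebraic moduli point. So no simple factor of $A$ has a model over $\cC$.

\subsection{The relative conjecture}
Suppose $s=0$, and put $K=\overline{K_0(R)}$. Then $\fg_{-2}=0$, and Lemma
\ref{lem:lie} shows that $H(M)$ contains the kernel of $\MT(M)\to\MT(A)$. As $H(M)$
maps onto $H(A)$, we get
\[
\dim H(M)-\dim H(A)=\dim\MT(M)-\dim\MT(A).
\]
Proposition \ref{prop:overC} gives
\[
\td_\cC\cC K(\Omega_M)\geq\dim H(M)+e,\qquad \td_\cC\cC K_0(\Omega_A)=\dim H(A)+e .
\]
Subtracting, we obtain \eqref{eq:rel} over the larger field $\cC K_0(\Omega_A)$, and
so over $K_0(\Omega_A)$. This proves (1).

From now on we assume the hypotheses of (2), so that $A$ is very general. Let $M$ be
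a 1-motive over a field $K\supset K_0$ whose abelian part has the same simple
factors as $A$. If $s=0$, suppose that $M$ has no toric part. Then \eqref{eq:main}
gives $\delta_K(M)\geq e$, that is
\begin{equation}\label{eq:R}
\td_{K_0}K(\Omega_M)\geq\dim\MT(M).
\end{equation}
Together with $\td_{K_0}K_0(\Omega_G)\le\dim\MT(G)$, this proves \eqref{eq:rel}.

\subsection{The logarithmic tower}
Put $M_0=[0\to G]$. Given a 1-motive $M_i$ over $K_i$, let
$F_i=\overline{K_i(\Omega_{M_i})}$, choose a point $S_i\in G(F_i)$, and set
\[
K_{i+1}=\overline{K_i(S_i)}\subset F_i,\qquad M_{i+1}=M_i\oplus M_{S_i}.
\]
These fields are countable, so we can arrange that every point of every $G(F_i)$ is
chosen at some stage. Then $\cL=\bigcup F_i$. By \eqref{eq:upper} and induction,
\begin{equation}\label{eq:tight}
\td_{K_0}F_i\le\dim\MT(M_i).
\end{equation}
In the next two lemmas, $G'$ is the quotient of a power of $G$ by a semi-abelian
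subvariety.

\begin{lemma}\label{lem:weak}
Let $r\in\Lie G'_\CC$, $R=\exp_{G'}r$ and $i\geq0$. There is a semi-abelian
subvariety $J\subset G'$ such that the image of $R$ in $G'/J$ is $K_i$-rational and
$\td_{F_i}F_i(r,R)\geq\dim J$.
\end{lemma}

\begin{proof}
Take $J$ from Lemma \ref{lem:kernel}, applied to $M_i$ and $R$. Let $g_J$ be the
dimension of its abelian part, so that $\dim\HH_1(J)=\dim J+g_J$. Put
$K=\overline{K_i(R)}$. Applying \eqref{eq:R} to $M_i\oplus M_R$ and subtracting
\eqref{eq:tight}, we get
\begin{equation}\label{eq:J}
\td_{F_i}F_iK(\Omega_{M_R})\geq\dim J+g_J .
\end{equation}
Let $G'^\natural$ be the universal vector extension of $G'$. Lift $r$ to
$r^\natural\in\Lie G'^\natural_\CC$ with $K$-rational exponential. Then
$K(\Omega_{M_R})=K(\Omega_{G'},r^\natural)$, and the entries of $\Omega_{G'}$ lie in
$F_i$. The image of $r^\natural$ in $\Lie(G'/J)^\natural$ consists of periods of
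$M_{\bar R}$, so it is rational over $F_iK$ by \eqref{eq:upper}. Finally, the kernel
of
\[
\Lie G'^\natural\longrightarrow\Lie G'\times\Lie(G'/J)^\natural
\]
is the vector part of $\Lie J^\natural$, which has dimension $g_J$. So
$F_iK(\Omega_{M_R})$ has transcendence degree at most $g_J$ over $F_i(r,R)$, and
\eqref{eq:J} gives the lemma.
\end{proof}

\begin{lemma}\label{lem:HL}
If $r\in\Lie G'(K_0)$ and $\exp_{G'}r\in G'(\cL)$, then $r=0$.
\end{lemma}

\begin{proof}
Let $i$ be minimal such that $R=\exp_{G'}r$ is $F_i$-rational. In Lemma
\ref{lem:weak} we must have $J=0$, so $R$ is $K_i$-rational. Since
$K_i\subset F_{i-1}$ for $i\geq1$, this forces $i=0$. Thus $M=M_0\oplus M_R$ is
defined over $K_0$. By \eqref{eq:R}, $\Omega_M$ is a generic point of the
irreducible $K_0$-variety $\cP(M)$.

Regard $\Omega_M$ as the isomorphism $\T(M)_\CC\to\T_\dR(M)_\CC$. Let
$\lambda:\T_\dR(M_R)\to\Lie G'$ be the quotient by the step $F^0$ of the Hodge
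filtration. The logarithm $r$ of $R$ defines a class $\sigma\in\T(M_R)$ with
$\lambda\Omega_M\sigma=r$. This equation in $\Omega_M$ has coefficients in $K_0$, so
it holds on all of $\cP(M)$. Hence $\lambda\Omega_M(\gamma\sigma-\sigma)=0$ for all
$\gamma\in\MT(M)(\QQ)$. Now $\gamma\sigma-\sigma$ lies in $\HH_1(G')$, which injects
into $\Lie G'_\CC$, so $\gamma\sigma=\sigma$. Rational points are Zariski dense in
$\MT(M)$. Therefore $\sigma$ is a Hodge class of type $(0,0)$, it lies in $F^0$, and
$r=0$.
\end{proof}

\subsection{Independence of the towers}
Every finite subset of $\cE$ lies in a field $E_m$ obtained in the following way:
\[
E_0=K_0,\qquad r_l\in\Lie G(E_{l-1}),\qquad
E_l=\overline{E_{l-1}(\exp_Gr_l)}\qquad(1\le l\le m).
\]
We show by induction on $m$ that $E_m$ is algebraically independent from $\cL$ over
$K_0$. This is clear for $m=0$. Assume it for $m-1$, so that $E_{m-1}\cap\cL=K_0$.

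Put $r=(r_1,\dots,r_m)$ and $R=\exp_{G^m}r$. Then $r$ is $E_{m-1}$-rational and
$E_m=\overline{K_0(R)}$. Fix $i\ge0$, and let $J\subset G^m$ be given by Lemma
\ref{lem:weak}. The image $\bar r$ of $r$ in $\Lie(G^m/J)$ is a logarithm of an
$\cL$-rational point. This point lifts to $G^m(\cL)$, and the periods of $G^m/J$ lie
in $\cL$, so $\bar r$ is $\cL$-rational. Being also $E_{m-1}$-rational, $\bar r$ is
$K_0$-rational. Lemma \ref{lem:HL} gives $\bar r=0$, that is $R\in J$. Since $J$ is
defined over $K_0$, we conclude that
\[
\td_{K_0}E_m\le\dim J\le\td_{F_i}F_i(r,R)=\td_{F_i}F_iE_m .
\]
So $E_m$ is algebraically independent from every $F_i$, and hence from $\cL$. This
completes the proof of Theorem \ref{thm:towers}.

\end{document}
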